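\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\bs}{\boldsymbol}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hu}[1]{h^U_{#1}}
\newcommand{\hv}[1]{h^V_{#1}}

\begin{document}

\begin{center}
{\large\bf THE NUMBER AND STABILITY OF PERIODIC MOTIONS\\
OF THE KOWALEVSKI GYROSTAT IN A DOUBLE FIELD\\ ON ENERGY LEVELS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize
The special periodic motions of the Kowalevski gyrostat in a double field (the non-pendulum closed trajectories of rank~1) are counted as a function of the energy, for all field strengths $a>b>0$ and any nonzero gyrostatic momentum. Their existence conditions are reduced to two sign conditions on a plane curve with separated variables. All energies at which their number jumps are found, together with the jumps. An energy level carries at most 20 such motions, and exactly 16 if the energy is large. The Floquet multipliers are expressed by complete elliptic integrals, which gives a necessary and sufficient condition of spectral stability. At most 8 motions on a non-separating level are stable, and exactly 7 if the energy is large. Both bounds are attained. The proofs use no computer calculations.\par}

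\section{Introduction}

The gyrostat of Kowalevski type in two constant fields is an integrable system with three degrees of freedom \cite{RS,BRS}. Its closed trajectories of rank~1 correspond to vertices of the bifurcation diagram on an energy level $H=h$. A first question about such a diagram is therefore how many of these trajectories the level carries, and which of them are stable. For zero gyrostatic momentum $\lambda$ they are classified in the topological atlas \cite{KR}. For $\lambda\ne0$, Kharlamov \cite{Kh37,KhHMJ} described all trajectories of rank~1 by two constants $\sigma,u$ subject to an equation of degree five in $u$. Kharlamova and Smirnov \cite{KS} divided the half-plane $(\sigma,\lambda)$ into 35 regions in which the set of real solutions does not change, and counted the solutions in these regions numerically. That count is made at a fixed Lagrange multiplier $\sigma$ and does not give the count at a fixed energy.

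Later Kharlamov, Ryabov, Savushkin and Smirnov \cite{KRSS} expressed the singularity type of these trajectories by two rational functions of $\sigma,u$. Ryabov, Smirnov and Kharlamov \cite{RSK} gave polynomial equations for the degenerate trajectories and listed the values of $\lambda$ at which the diagram of one critical subsystem changes. The values $\lambda_1,\dots,\lambda_6$ used below occur in their list. The real motions themselves are traced in \cite{RSK} by a numerical algorithm. To our knowledge, neither the number of motions on a level nor their Floquet multipliers have been determined.

We solve both problems. New parameters turn the quintic into an equation with separated variables, on which the existence conditions take a closed form (Proposition~\ref{p:exist}). The derivative of the energy along this curve factors, and the zeros of both factors can be located exactly. This yields the number of motions as an explicit step function of $h$, and its sharp bound (Theorem~\ref{t:count}). The folds responsible for the jumps differ from the second separating set of \cite{KS} (Remark~\ref{r:KS}). We then compute the multipliers (Theorem~\ref{t:mult}) and count the stable motions (Theorem~\ref{t:stable}). For the multipliers we use the Lax pair of \cite{RS,BRS}, the standard device of squared eigenfunctions, and Hermite's solution of the Lam\'e equation \cite{WW}.

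\section{Initial equations and existence conditions}\label{s:init}

Put $\mathbf M=(2\omega_1,2\omega_2,\omega_3+\lambda)$. The equations of motion
\begin{equation}\label{EP}
\dot{\mathbf M}=\mathbf M\times\bs\omega+\mathbf e_1\times\bs\alpha+\mathbf e_2\times\bs\beta,\qquad
\dot{\bs\alpha}=\bs\alpha\times\bs\omega,\qquad \dot{\bs\beta}=\bs\beta\times\bs\omega
\end{equation}
are considered on the phase space $|\bs\alpha|=a$, $|\bs\beta|=b$, $\bs\alpha\cdot\bs\beta=0$, where $a>b>0$. The energy is $H=\omega_1^2+\omega_2^2+\frac12\omega_3^2-\alpha_1-\beta_2$. Time reversal changes the sign of $\lambda$, so we take $\lambda>0$. Write $p^2=a^2+b^2$, $r^2=a^2-b^2$ with $r>0$, and
\begin{gather*}
z=\omega_3,\qquad w=\omega_1+i\omega_2,\qquad Z=\alpha_3+i\beta_3,\\
X=\alpha_1-\beta_2+i(\alpha_2+\beta_1),\qquad Y=\alpha_1+\beta_2+i(\alpha_2-\beta_1).
\end{gather*}

We rely on the following result of Kharlamov (\cite{Kh37}; \cite[Section~3]{KhHMJ}). The points of rank~1 of the integral map are the non-equilibrium points of two kinds. The first kind form the pendulum motions about the axis $\mathbf e_3$, for which $w\equiv0$ and the angle of rotation obeys $\ddot\vartheta=-(a\pm b)\sin\vartheta$. The second kind are the points of the phase space at which
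\begin{equation}\label{Kh}
|w|^2=\frac{Sz}2,\quad Z=nw+\delta\bar w,\quad X=-\lambda\delta-\frac{2n}Sw^2,\quad Y=\frac{nS}2-\delta^2-\frac{2\delta}Sw^2 .
\end{equation}
Here $S,\delta$ are real, nonzero and constant along the trajectory, and $n=\lambda+S/2$. In Kharlamov's notation $S=2\sigma/\lambda$ and $\delta=-r^2\lambda\sigma/u$. Relations \eqref{Kh} are regular at $n=0$, where his other formulas have a removable singularity.

The pendulum motions give at most four closed trajectories on a level, and exactly four if $h>a+b$. We call the remaining closed trajectories of rank~1 \emph{special periodic motions} (SPM). Their number in the phase space on the level $H=h$ is denoted by $N(h)$.

Introduce the parameters
\[
x=S/2+\delta,\qquad y=S/2-\delta,\qquad A=x+\lambda=n+\delta,\qquad B=y+\lambda=n-\delta .
\]
Given the first relation in \eqref{Kh}, the other three read
\begin{equation}\label{ab}
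\bs\alpha=A\Bigl(\frac{z+y}2-\frac{2\omega_1^2}S,\,-\frac{2\omega_1\omega_2}S,\,\omega_1\Bigr),\qquad
\bs\beta=B\Bigl(-\frac{2\omega_1\omega_2}S,\,\frac{z+x}2-\frac{2\omega_2^2}S,\,\omega_2\Bigr).
\end{equation}
These vectors are orthogonal. Their lengths are $a,b$ if and only if $AB\ne0$ and
\[
(z+y)^2+\frac{8\delta}S\omega_1^2=\frac{4a^2}{A^2},\qquad (z+x)^2-\frac{8\delta}S\omega_2^2=\frac{4b^2}{B^2}.
\]
Subtracting, we see that $(x,y)$ lies on the curve
\begin{equation}\label{Gamma}
\Gamma:\quad \phi_a(x)=\phi_b(y),\qquad\text{where}\quad \phi_c(x)=x^2+\frac{4c^2}{(x+\lambda)^2}.
\end{equation}
The quintic of \cite{Kh37,KS} equals $\phi_a(x)-\phi_b(y)$ multiplied by $-\lambda^5\sigma u^4A^2B^2/(4\delta)$. Note that $\delta\ne0$ everywhere on $\Gamma$, since $a\ne b$. Let $\rho$ be the common value of the two sides of \eqref{Gamma}, and let
\[
C=x^2+y^2-\rho=y^2-4a^2/A^2=x^2-4b^2/B^2 .
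\]
The motions belonging to a point of $\Gamma$ with $S=x+y\ne0$ are now given by \eqref{ab} and
\begin{gather}
z^2+2yz+C=-8\delta\omega_1^2/S,\qquad z^2+2xz+C=8\delta\omega_2^2/S,\label{quartic}\\
2\dot\omega_1=(z+y)\omega_2,\qquad 2\dot\omega_2=-(z+x)\omega_1,\qquad S\dot z=-4\delta\omega_1\omega_2.\label{flow}
\end{gather}
Their energy is
\begin{equation}\label{energy}
2h=\rho-S(S+\lambda)=-2xy-\lambda S-C .
\end{equation}

\begin{proposition}\label{p:exist}
A point of $\Gamma$ with $S\ne0$ carries exactly $\nu$ SPM, where
\[
\nu=1\ \text{ if }C<0,\qquad \nu=2\ \text{ if }C>0\text{ and }xy<0,\qquad \nu=0\ \text{ otherwise}.
\]
Different points carry different SPM.
\end{proposition}

\begin{proof}
Equations \eqref{quartic} imply $|w|^2=Sz/2$, and they admit $w=0$ only if $C=0$. For $w=|w|e^{i\varphi}\neq0$ they reduce to
\begin{equation}\label{polar}
z^2+2\chi z+C=0,\qquad Sz>0,\qquad \chi=x\cos^2\varphi+y\sin^2\varphi .
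\end{equation}
If $C<0$, there is one solution for each $\varphi$, which gives one oval. If $C>0$, solutions exist exactly when $-\chi\sgn S\ge\sqrt C$. This is impossible for $xy>0$. For $xy<0$ it holds on two disjoint opposite arcs, because $C<\min(x^2,y^2)$, and each arc carries one oval. The ovals contain no equilibria, so they are closed trajectories. If $C=0$, we get the equilibrium $\bs\omega=0$ and, for $xy<0$, two loops $z=-2\chi$ asymptotic to it. Finally, $A=\alpha_3/\omega_1$ and $B=\beta_3/\omega_2$ are determined by the trajectory.
\end{proof}

Put $\nu=0$ where $S=0$. Then $N(h)$ is the sum of $\nu$ over the points of $\Gamma$ with energy $h$. To differentiate along $\Gamma$, set
\[
f=\tfrac12\phi_a'(x)=x-4a^2/A^3,\qquad g=\tfrac12\phi_b'(y)=y-4b^2/B^3,\qquad D=g\,\partial_x+f\,\partial_y .
\]
The field $D$ is tangent to $\Gamma$ and vanishes only at its singular points. Define also
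\[
\zeta=S+\lambda,\qquad \tau=2S+\lambda,\qquad U=2C+\lambda S,\qquad V=\zeta^2-C .
\]
On $\Gamma$ we have $Af=C+\lambda x+2\delta S$ and $Bg=C+\lambda y-2\delta S$. Hence
\begin{equation}\label{ident}
Af+Bg=U,\qquad Af-Bg=2\delta\tau,\qquad AB(f-g)=2\delta V,\qquad U+2V=2n\tau .
\end{equation}
From $4r^2=A^2(y^2-C)-B^2(x^2-C)$ we get
\begin{equation}\label{r2}
r^2/\delta=\lambda\delta^2-nU/2 .
\end{equation}
Since $D\rho=2fg$, we have $2Dh=2fg-\tau(f+g)$. Multiply this by $2\delta=A-B$ and use \eqref{ident}. The right side becomes $-(Af+Bg)(f-g)$, so that
\begin{equation}\label{Dh}
Dh=-\frac{UV}{2AB};\qquad\text{also}\qquad DS=f+g,\qquad DC=2(xg+yf-fg).
\end{equation}

The function $h$ is proper on $\Gamma$, locally uniformly in $\lambda>0$. Indeed, if $\rho\to\infty$, then along a subsequence each of $|A|,|B|$ tends to $0$ or to $\infty$. If both tend to $0$, then $2h\sim\rho$. If only one does, then $C$ is bounded and \eqref{energy} gives $2h\sim\lambda S$. If both tend to $\infty$, then $x^2-y^2\to0$, and $2h\sim x^2$ or $2h\sim-3x^2$.

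Consequently $N$ is locally constant in $(h,\lambda)$ unless the level contains a zero of $CS$, or a zero of $UV$ at which $\nu>0$. These two possibilities define the first and the second \emph{separating sets}. A jump $N(h+0)-N(h-0)$ is the sum of the local contributions of such zeros.

We shall need the values
\begin{gather*}
\lambda_1=\frac{r^2}{(2p^2)^{3/4}},\qquad \lambda_2=\frac{a-b}{\sqrt{a+b}},\qquad \lambda_3=\sqrt r\,\Bigl(\frac{4\kappa_*}3\Bigr)^{3/4},\\
\lambda_4=\sqrt{2a}-\sqrt{2b},\qquad \lambda_5=\frac{a-b}{(4ab)^{1/4}},\qquad \lambda_6=\frac{a+b}{\sqrt{a-b}} .
\end{gather*}
Here $\kappa_*$ is the positive zero of
\[
G(\kappa)=\frac{r^2(3+6\kappa^2-\kappa^4)}{4\kappa}-2p^2 .
\]
It is unique and less than 1, because $G(+0)=+\infty$, $G(1)<0$ and $G'=-\frac34r^2(\kappa-\kappa^{-1})^2$. We call $\lambda$ \emph{generic} if it differs from $\lambda_1,\dots,\lambda_6$ and from $\sqrt{2a}+\sqrt{2b}$. Local contributions are computed for generic $\lambda$. The formulas of the next two sections show that in this case no two of $C,S,U,V$ vanish together on $\Gamma$.

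\section{The first separating set}\label{s:first}

Denote the energies of the equilibria by $e_1=-a-b$, $e_2=-a+b$, $e_3=a-b$, $e_4=a+b$.

\begin{proposition}\label{p:C}
The zeros of $C$ lie on the levels $e_i$. Their total contribution to the jump of $N$ is $+2$ at $e_1$ and at $e_2$, $+2$ at $e_3$ if $\lambda<\lambda_6$, $+2$ at $e_4$ if $\lambda<\lambda_2$, and $0$ otherwise.
\end{proposition}

\begin{proof}
The zeros of $C$ are the solutions of $Ay=2a'$, $Bx=2b'$, where $a'=\pm a$ and $b'=\pm b$ with independent signs. Adding and subtracting these equations gives
\begin{equation}\label{equil}
h=-a'-b',\qquad \lambda\delta=b'-a',\qquad \zeta^2=\Delta:=\lambda^2+4(a'+b')+4(a'-b')^2/\lambda^2 .
\end{equation}
At such a point $x-f=y^2/A$ and $y-g=x^2/B$. Since $AB-xy=\lambda\zeta$, formulas \eqref{Dh} give
\[
DC=\frac{2\lambda\zeta xy}{AB},\qquad \frac{dh}{dC}=-\frac{S\zeta}{4xy}.
\]
When $C$ increases through zero, $\nu$ changes by $-\sgn(xy)$. So the point contributes $\sgn(S\zeta)$. This equals $+1$ for $\zeta=-\sqrt\Delta$ and $\sgn(\Delta-\lambda^2)$ for $\zeta=\sqrt\Delta$. There are no points if $\Delta<0$. The total is thus $2$ if $(a'-b')^2+\lambda^2(a'+b')>0$, and $0$ otherwise.
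\end{proof}

The function $S$ has exactly two zeros $P_\pm$ on $\Gamma$. They are given by $aB=\pm bA$, that is,
\begin{equation}\label{Ppm}
A=\frac{2a\lambda}{a\pm b},\quad B=\frac{\pm2b\lambda}{a\pm b},\quad \delta=\lambda\frac{a\mp b}{a\pm b},\quad
C=\delta^2-\frac{(a\pm b)^2}{\lambda^2},\quad V=AB+\frac{(a\pm b)^2}{\lambda^2}.
\end{equation}
Their energies are
\[
h_\pm=\frac{(a\pm b)^2}{2\lambda^2}+\frac{\lambda^2(a\mp b)^2}{2(a\pm b)^2},
\]
which appear in \cite{KRSS} as energies of degenerate pendulum motions. At $P_\pm$ we have $AB\,DS=2\lambda(C-\delta^2)$, so
\begin{equation}\label{dhdS}
\frac{dh}{dS}=\frac{\lambda UV}{4(a\pm b)^2}\ne0 .
\end{equation}
The value of $\nu$ is the same on both sides of $P_\pm$. These points therefore lower $N$ on the single level $h_\pm$ and contribute no jump.

\section{The second separating set}\label{s:second}

A nondegenerate minimum of $h$ on $\Gamma$ contributes $+2\nu$ to the jump of $N$, and a maximum contributes $-2\nu$. By \eqref{ident} and \eqref{Dh},
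\begin{align}
U=0:&\quad Af=-Bg=\delta\tau,\quad V=n\tau,\quad DU=-\frac{6\lambda\delta^2\tau}{AB},\quad D^2h=\frac{3\lambda\delta^2\tau^2n}{A^2B^2};\label{atU}\\
V=0:&\quad f=g=\tau,\quad U=2n\tau,\quad DV=6\tau\zeta,\quad D^2h=-\frac{6\tau^2n\zeta}{AB}.\label{atV}
\end{align}

Consider first $U=0$. Together with \eqref{Gamma} this means
\begin{equation}\label{Usys}
4a^2=A^2(y^2+\lambda S/2),\qquad 4b^2=B^2(x^2+\lambda S/2).
\end{equation}
The difference and the sum of these equations give the equivalent system
\begin{equation}\label{F}
\delta=(r^2/\lambda)^{1/3},\qquad F(n):=(n^2-\delta^2)^2-\lambda n(n^2-3\delta^2)-2p^2=0 .
\end{equation}
By \eqref{energy}, the energy at a root $n_j$ is
\begin{equation}\label{hU}
\hu j=\delta^2+\lambda^2/16-(n_j-3\lambda/4)^2 .
\end{equation}

\begin{proposition}\label{p:U}
One has $\lambda_1<\lambda_2<\lambda_3$. The roots of $F$ at which $\nu>0$ are one root $n_1>\delta$ and, for $\lambda<\lambda_3$, two roots with $-\delta<n_3<3\lambda/4<n_2<\delta$. Moreover:
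\begin{itemize}
\item $n_1$ gives a minimum of $h$, with $\nu=1$ for $\lambda<\lambda_6$ and $\nu=2$ for $\lambda>\lambda_6$;
\item $n_2$ gives a minimum, with $\nu=1$ for $\lambda<\lambda_2$ and $\nu=2$ for $\lambda>\lambda_2$;
\item $n_3$ has $\nu=2$, and gives a maximum for $\lambda<\lambda_1$ and a minimum for $\lambda>\lambda_1$.
\end{itemize}
\end{proposition}

\begin{proof}
We have
\[
F'(n)=(n^2-\delta^2)(4n-3\lambda)=AB\tau,\qquad F(-\delta)=-4a^2,\qquad F(\delta)=-4b^2 .
\]
So there is exactly one root below $-\delta$ and one above $\delta$. Further, $F(3\lambda/4)=G(\kappa)$, where $\kappa=3\lambda/(4\delta)=\frac34\lambda^{4/3}r^{-2/3}$. Hence $(-\delta,\delta)$ contains two roots for $\lambda<\lambda_3$ and none for $\lambda>\lambda_3$. This also shows that $\Gamma$ has a singular point, that is, a point with $U=\tau=0$, only for $\lambda=\lambda_3$.

By \eqref{atU}, a root gives a minimum exactly when it is positive. The roots $n_1,n_2$ are positive. The root $n_3$ is negative exactly when $F(0)=\delta^4-2p^2>0$, that is, when $\lambda<\lambda_1$.

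To find $\nu$, note that $C=-\lambda S/2$. If $S>0$, then $\nu=1$. Let $S<0$, so that $C>0$ and $y<0$. If also $x\le0$, then $|S|/2>|x|$, while \eqref{Usys} gives $x^2>\lambda|S|/2$. Hence $x<-\lambda$, that is, $n<-\delta$. Therefore $\nu=2$ at those of $n_1,n_2,n_3$ for which $S<0$. The root below $-\delta$ has $x,y<0$ and $\nu=0$.

It remains to find the sign of $S=2(n-\lambda)$. We have
\[
\delta^4F(\lambda)=\bigl(\delta^4-(a+b)^2\bigr)\bigl(\delta^4-(a-b)^2\bigr),
\]
and the two factors vanish at $\lambda_2$ and $\lambda_6$ respectively. For $\lambda<\lambda_2$ we get $\lambda<\delta$ and $F(\lambda)>0$, so $n_3<\lambda<n_2$. At $\lambda=\lambda_2$ the number $\lambda$ is a simple root in $(-\delta,\delta)$, whence $\lambda_2<\lambda_3$. For $\lambda_2<\lambda<\lambda_6$ we have $F(\lambda)<0$, so only $n_1$ exceeds $\lambda$. For $\lambda>\lambda_6$ we have $\lambda>\delta$ and $F(\lambda)>0$, so $n_1<\lambda$. Finally, $\lambda_1<\lambda_2$ because $2p^2>(a+b)^2$.
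\end{proof}

Now let $V=0$. The relations $f=g=\tau$ can be written as
\begin{equation}\label{Vsys}
A-\frac{4a^2}{A^3}=B-\frac{4b^2}{B^3}=2\zeta,\qquad \lambda=A+B-\zeta .
\end{equation}
Conversely, \eqref{Vsys} implies $Af-Bg=2\delta\tau$, which is the equation of $\Gamma$, and then $V=0$. The energy at such a point is given by
\begin{equation}\label{hV}
2h=\lambda^2+\lambda\zeta-\zeta^2-2AB .
\end{equation}
Here $C=\zeta^2$, $\;2x=-B-4b^2/B^3$ and $2y=-A-4a^2/A^3$. The value $\zeta=0$ occurs only for $\lambda=\sqrt{2a}\pm\sqrt{2b}$. So $\nu=2$ if $AB<0$, and $\nu=0$ if $AB>0$.

Take $A>0>B$. The first two equations of \eqref{Vsys} define increasing functions $A(\zeta)$, $B(\zeta)$ on the whole line, with $A'=A/(2A-3\zeta)$ and $B'=B/(2B-3\zeta)$. The function $\Lambda(\zeta)=A+B-\zeta$ satisfies $\Lambda(0)=\lambda_4$, $\;\Lambda\sim\zeta$ as $\zeta\to\pm\infty$, and
\[
\Lambda'=\frac{3\zeta(\Lambda-2\zeta)}{(2A-3\zeta)(2B-3\zeta)},
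\]
where the denominator is negative. The function $\Lambda-2\zeta=-\tau$ has derivative $-2$ at each of its zeros. So it has exactly one zero, and this zero is positive. It gives a singular point of $\Gamma$, and hence equals $\lambda_3/2$.

Thus $\Lambda$ increases from $-\infty$ to $\lambda_4$ for $\zeta\le0$, decreases to $\lambda_3$ for $0\le\zeta\le\lambda_3/2$, and then increases to $+\infty$. In particular $\lambda_3<\lambda_4$. On these three pieces \eqref{hV} defines functions of $\lambda$, which we denote by $\hv2$, $\hv3$, $\hv4$. The case $A<0<B$ is obtained by changing the signs of $A,B,\zeta,\lambda$. It gives one point for each $\lambda>0$, with $\zeta>0$ and with energy $\hv1(\lambda)=\hv2(-\lambda)$.

\begin{proposition}\label{p:V}
The zeros of $V$ at which $\nu>0$ all have $\nu=2$. Their energies are $\hv1$ for all $\lambda$, $\hv2$ for $\lambda<\lambda_4$, $\hv3$ for $\lambda_3<\lambda<\lambda_4$, and $\hv4$ for $\lambda>\lambda_3$. All are minima of $h$, except that $\hv2$ is a maximum for $\lambda>\lambda_1$. Moreover, $\hv2(\lambda_1)=\hu3(\lambda_1)$.
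\end{proposition}

\begin{proof}
Only the last two assertions remain to be proved. Since $2n=\zeta+\lambda$, formula \eqref{atV} shows that a maximum occurs exactly when $\zeta<0<n$. On the piece $\zeta\le0$ the function $2n=A+B$ increases from $-\infty$ to $\lambda_4$. Where it vanishes, $\lambda=-\zeta>0$ and $U=0$. So $F(0)=0$ there, which means $\lambda=\lambda_1$, and the point is the one given by $n_3=0$.
\end{proof}

We also need the dependence of the critical values on $\lambda$. On $\Gamma$ we have $2h=\mu\phi_a+(1-\mu)\phi_b-S(S+\lambda)$ for any constant $\mu$. This expression is stationary in both $x$ and $y$ if $\mu$ is given the value $A/(2\delta)$ at a zero of $U$, or the value $1/2$ at a zero of $V$. Its derivative in $\lambda$ at fixed $A,B,\mu$ is $-2\mu x-2(1-\mu)y+3S+2\lambda$. Hence
\begin{equation}\label{slopes}
\frac{d\hu j}{d\lambda}=\frac S2,\qquad \frac{d\hv j}{d\lambda}=\zeta .
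\end{equation}

\begin{remark}\label{r:KS}
The second separating set of \cite{KS} consists of the points where the quintic has a multiple root $u$, and its image in the variables $(h,b/a,\lambda)$ is proposed there as a part of the iso-energetic atlas. In our notation these are the points with $f+g=0$. At them $Dh=-f^2$, which is nonzero unless $\Gamma$ is singular. So they are folds of $\sigma$ but not of the energy, and they cause no change in the number of motions on a level.
\end{remark}

\section{The number of motions on an energy level}\label{s:count}

\begin{theorem}\label{t:count}
Let $a>b>0$ and $\lambda>0$. If $h$ differs from $h_\pm$ and from the energies in the table, then $N(h)$ is the sum of the jumps at the tabulated energies below $h$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ll}
\text{energy}&\multicolumn{2}{c}{\text{jump}}\\ \hline
e_1,\ e_2&+2\text{ at each}&\\
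e_3&+2\ \ (\lambda<\lambda_6)&\phantom{+}0\ \ (\lambda\ge\lambda_6)\\
e_4&+2\ \ (\lambda<\lambda_2)&\phantom{+}0\ \ (\lambda\ge\lambda_2)\\
\hu1&+2\ \ (\lambda<\lambda_6)&+4\ \ (\lambda\ge\lambda_6)\\
\hu2&+2\ \ (\lambda<\lambda_2)&+4\ \ (\lambda_2\le\lambda<\lambda_3)\\
\hu3&-4\ \ (\lambda<\lambda_1)&+4\ \ (\lambda_1\le\lambda<\lambda_3)\\
\hv1&+4&\\
\hv2&+4\ \ (\lambda<\lambda_1)&-4\ \ (\lambda_1\le\lambda<\lambda_4)\\
\hv3&+4\ \ (\lambda_3\le\lambda<\lambda_4)&\\
\hv4&+4\ \ (\lambda\ge\lambda_3)&
\end{array}
\]
In particular, $N(h)=16$ for large $h$. The equation $\hu3=\hv1$ has a unique root $\lambda_0$ in $(0,\lambda_1)$, and
\[
\max_{h\in\mathbb R}N(h)=20\quad\text{for }\lambda<\lambda_0,\qquad \max_{h\in\mathbb R}N(h)=16\quad\text{for }\lambda\ge\lambda_0 .
\]
If the pendulum motions are included, these maxima become $24$ and $20$.
\end{theorem}

\begin{proof}
The levels $h<e_1$ are empty. So for generic $\lambda$ the table follows from Propositions \ref{p:C}--\ref{p:V}. For the other values of $\lambda$ we pass to the limit from the right, since $N$ is locally constant in $(h,\lambda)$ off the separating sets.

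Every point of $\Gamma$ with $\nu>0$ is an end of at least two arcs on which $\nu$ has the same value and $h$ is strictly monotone. This includes the singular point, which is a node because $\phi_a'',\phi_b''>0$. Hence $2N(h)\le N(h-0)+N(h+0)$ for every $h$, and it suffices to find the maximum over non-separating levels.

For $\lambda\ge\lambda_4$ the jumps are nonnegative and add up to 16. For $\lambda<\lambda_4$ there is one jump $-4$, and the others add up to 20. Thus $N\le20$. If the negative jump lies at or below $\hv1$, then $N\le16$: a level below $\hv1$ misses a jump $+4$, and a level above it includes the jump $-4$.

By \eqref{slopes}, $\hv2$ decreases on $(-\infty,\lambda_4]$, and by \eqref{hV}, $\hv2(\lambda_4)=a+b$. So $\hv1$ increases, and
\begin{equation}\label{order}
a+b<\hv2<\hv1\qquad(0<\lambda<\lambda_4).
\end{equation}
This settles the case $\lambda_1\le\lambda<\lambda_4$.

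Let $\lambda<\lambda_1$. Since $S<0$ at $n_3$, the difference $\hu3-\hv1$ strictly decreases. It is negative at $\lambda_1$ by Proposition~\ref{p:V} and \eqref{order}. We show that it is positive near $\lambda=0$. As $\lambda\to0$, we have $\delta\to\infty$ and $\lambda\delta\to0$. By \eqref{F}, $\delta^2-n_3^2$ stays bounded. Hence $n_3/\delta\to-1$ and $(\delta^2-n_3^2)^2\to2p^2+2r^2=4a^2$, so $\hu3\to2a$. On the other hand, put $\lambda=0$ and $2a=qA^2$ in \eqref{Vsys}, with $A>0>B$. Then $B=-A(q^2+1)/2$, and $q>1$ because $\zeta<0$. Formula \eqref{hV} gives
\[
2a-\hv1(0)=A^2(q-1)^3(q+3)/8>0 .
\]
So $\lambda_0$ exists and is unique, and $N\le16$ for $\lambda_0\le\lambda<\lambda_1$.

For $\lambda<\lambda_0$ we claim that $\hu3$ exceeds all the other tabulated energies, so that $N=20$ just below it. By \eqref{order}, only $\hu1$ and $\hu2$ need to be considered. We have
\[
F(3\lambda/4+s)-F(3\lambda/4-s)=4\lambda s^3 .
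\]
Therefore $F(3\lambda/4+s)>0$ for $0\le s\le3\lambda/4-n_3$. So $n_1$ and $n_2$ are farther from $3\lambda/4$ than $n_3$ is, and \eqref{hU} proves the claim. Both maxima are attained on levels $h>a+b$, which carry four pendulum motions.
\end{proof}

\section{The multipliers}\label{s:mult}

Call an SPM \emph{spectrally stable} if all its Floquet multipliers lie on the unit circle.

\begin{theorem}\label{t:mult}
An SPM of period $T$ with $UV\ne0$ has the multipliers $1,1,e^{\pm\theta_1},e^{\pm\theta_2}$, where
\begin{equation}\label{theta}
\theta_1=\sqrt{\frac{r^2SU}{\delta}}\int_0^T\frac{dt}{U+4\delta\bar w^2/S},\qquad
\theta_2=\frac{\sqrt{-ABV}}2\;\mathrm{p.v.}\!\int_0^T\frac{dt}{\zeta-\chi}.
\end{equation}
Here $\chi$ is defined in \eqref{polar}, and the first path bypasses any poles in the complex plane. The motion is spectrally stable if and only if
\begin{equation}\label{crit}
\delta SU<0\qquad\text{and}\qquad ABV>0 .
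\end{equation}
Otherwise it has a real multiplier greater than $1$ and is orbitally unstable.
\end{theorem}

\begin{proof}
In the first two steps we assume $n\ne0$. The third step removes this assumption.

\emph{Step 1: the first pair.} Let a prime denote $d/d(it)$. Equations \eqref{EP} read
\begin{gather*}
2w'=-(z-\lambda)w-Z,\qquad 2z'=\bar Y-Y,\\
X'=-zX+wZ,\qquad Y'=-zY+w\bar Z,\qquad 2Z'=X\bar w-\bar Yw .
\end{gather*}
Along any solution, and for any $\eps\in\mathbb C$, the linear system
\begin{equation}\label{Lax}
\begin{aligned}
2u_1'&=-zu_1+wu_2+\eps v_1,&\qquad 2u_2'&=\bar wu_1+zu_2,\\
2v_1'&=zv_1-\bar wv_2-\eps u_1,& 2v_2'&=-wv_1-zv_2
\end{aligned}
\end{equation}
conserves the quadratic form
\begin{align*}
Q={}&(\bar Y+\eps^2)u_1^2+2Zu_1u_2-Xu_2^2+(Y+\eps^2)v_1^2+2\bar Zv_1v_2-\bar Xv_2^2\\
&-2\eps(zu_1v_1-wu_2v_1-\bar wu_1v_2-\lambda u_2v_2).
\end{align*}
This is a form of the Lax pair of \cite{RS,BRS}. To check it, note that the derivative of the first line is
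\[
\eps[(\bar Y-Y)u_1v_1+Zu_2v_1-\bar Zu_1v_2]+\eps^2[u_1(wu_2-zu_1)+v_1(zv_1-\bar wv_2)],
\]
and the derivative of the second line is the opposite.

On the SPM put $\Pi=2\delta\bar w^2/S$. By \eqref{quartic} and \eqref{flow},
\begin{equation}\label{Pi}
\Pi+\bar\Pi=-(z^2+Sz+C),\quad \Pi\bar\Pi=\delta^2z^2,\quad 2z'=\bar\Pi-\Pi,\quad \Pi'=(z+S/2)\Pi+\delta^2z .
\end{equation}
Choose $\eps^2=r^2/(\lambda\delta)$. By \eqref{r2}, $\delta^2-\eps^2=nU/(2\lambda)\ne0$ and $\bar Y+\eps^2=-\Pi-nC/\lambda$. Put
\[
\psi=u_1+\frac{2w}Su_2,\qquad \tilde\psi=v_1+\frac{2\bar w}Sv_2,\qquad \ell_j=\frac12\frac{\partial Q}{\partial u_j},\qquad \tilde\ell_j=\frac12\frac{\partial Q}{\partial v_j}.
\]
Substitution of \eqref{Kh} and \eqref{Pi} gives
\begin{align*}
\ell_2&=Z\psi+\eps w\tilde\psi-(z-\lambda)(\delta u_2+\eps v_2),\\
\tfrac12S(z-\lambda)\,\ell_1&=\eps w\,\tilde\ell_2-[(z+S/2)\bar w+\delta w]\,\ell_2 .
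\end{align*}
Two more identities follow by exchanging $u_j\leftrightarrow v_j$ and $w\leftrightarrow\bar w$. The function $z(t)$ is analytic and not constant. Wherever $z\ne\lambda$, the kernel of $Q$ is therefore the plane $\ell_2=\tilde\ell_2=0$, with coordinates $\psi,\tilde\psi$. This kernel is invariant under \eqref{Lax}, since $Q$ is conserved.

From \eqref{Lax} we get $2\psi'=\eps\tilde\psi-2\bar w(\delta u_2+\eps v_2)/S$, and similarly for $\tilde\psi$. So on the kernel
\[
2(z-\lambda)\psi'=-\gamma\psi-\eps\lambda\tilde\psi,\qquad 2(z-\lambda)\tilde\psi'=\bar\gamma\tilde\psi+\eps\lambda\psi,\qquad \gamma=nz+\Pi .
\]
Eliminating $\tilde\psi$ gives $4(z-\lambda)^2\psi''=[\gamma\bar\gamma-\eps^2\lambda^2-2(z-\lambda)\gamma']\psi$. By \eqref{Pi},
\begin{align*}
\gamma\bar\gamma-\eps^2\lambda^2&=(z-\lambda)\bigl[(\delta^2-nS/2)(z+\lambda)-nz^2-nC\bigr],\\
2\gamma'&=2(z-\lambda)\Pi+2\delta^2z-n(z^2+Sz+C).
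\end{align*}
The factor $(z-\lambda)^2$ cancels, and we obtain
\begin{equation}\label{Lame}
4\ddot\psi=(2\Pi-xy-\lambda S/2)\,\psi .
\end{equation}
Thus the solutions of \eqref{Lax} lying in the kernel correspond bijectively to the solutions of \eqref{Lame}.

Eliminating $z$ from \eqref{Pi} gives
\[
\dot\Pi^2=\mathcal R(\Pi):=\Pi\,[\Pi^2+(C-xy)\Pi+C\delta^2].
\]
The bracket has discriminant $(x^2-C)(y^2-C)>0$, and $C\delta\neq 0$. So $\mathcal R$ has three distinct real roots, and $\Pi=4\wp(t-t_0)+\mathrm{const}$ with a rectangular period lattice. Hence \eqref{Lame} is the Lam\'e equation of index one. Its Hermite solutions \cite[Chapter~23]{WW}, which can be checked by substitution, are given by
\[
\psi^2=\Bigl(\Pi+\frac U2\Bigr)\exp\Bigl(\pm\sqrt{\mathcal R(-U/2)}\int\frac{dt}{\Pi+U/2}\Bigr).
\]
By \eqref{r2}, $\mathcal R(-U/2)=r^2SU/(4\delta)$. So $\psi^2$ is multiplied by $e^{\pm\theta_1}$ after a period. The residues in the exponent are $\pm1$, so $e^{\theta_1}$ does not depend on the path.

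Take the corresponding solution $(u_1,u_2,v_1,v_2)$ of \eqref{Lax}, and let $\mathcal L_t$ be the differential of $Q$ with respect to the phase variables only. Vary the trajectory in the identity $Q=\mathrm{const}$. The variations of $u_j,v_j$ drop out, because the solution lies in the kernel. So $\mathcal L_t$ is constant on every solution of the variational equations, while $\mathcal L_{t+T}=e^{\pm\theta_1}\mathcal L_t$. The coefficients of $\mathcal L_t$ at the variations of $z,w,\bar w$ are proportional to $u_1v_1$, $u_2v_1$, $u_1v_2$. If all three vanished identically, analyticity and \eqref{Lax} would force the solution to be zero. Hence $\mathcal L_t\ne0$, and $e^{\pm\theta_1}$ are multipliers.

\emph{Step 2: the second pair.} For a constant $s$ put $\mathbf a=\bs\alpha+s\mathbf e_1$, $\mathbf b=\bs\beta+s\mathbf e_2$ and
\[
q_1=\mathbf M\cdot\mathbf a,\qquad q_2=\mathbf M\cdot\mathbf b,\qquad \bs\Psi=\mathbf a\times\mathbf b-\tfrac s2(z-\lambda)\mathbf M .
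\]
(The relations $q_1=q_2=0$ are those of the critical subsystem studied in \cite{RSK}.) On every solution of \eqref{EP},
\begin{equation}\label{Pf}
\dot q_1=-\Psi_2,\quad \dot q_2=\Psi_1,\quad \dot{\bs\Psi}=\bs\Psi\times\bs\omega+\tfrac s2(q_2\mathbf e_1-q_1\mathbf e_2),\quad \mathbf M\times\bs\Psi=q_2\mathbf a-q_1\mathbf b .
\end{equation}
Take $s=-AB/2$. By \eqref{ab}, $q_1=q_2=0$ on the SPM, and then $\bs\Psi=0$ by \eqref{Pf}. So the variations of $q_1,q_2,\bs\Psi$, which we denote by the same letters, also satisfy \eqref{Pf}.

Since $w\ne0$, the third component of the last relation allows us to define $q_3$ by $\Psi_1=\frac12Bq_1-\omega_1q_3$ and $\Psi_2=\frac12Aq_2-\omega_2q_3$. Computing $\omega_1\dot\Psi_1+\omega_2\dot\Psi_2$ in two ways, we obtain the closed system
\begin{equation}\label{three}
\dot q_1=\omega_2q_3-\tfrac12Aq_2,\qquad \dot q_2=\tfrac12Bq_1-\omega_1q_3,\qquad S\dot q_3=B\omega_2q_1-A\omega_1q_2 .
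\end{equation}
It conserves the form $Bq_1^2+Aq_2^2-Sq_3^2$ and has the periodic solution $(2\omega_1,2\omega_2,z+\zeta)$. Put
\[
E=B\omega_1^2+A\omega_2^2=|w|^2(\zeta-\chi)=\tfrac14S\,[(z+\zeta)^2-V].
\]
The value of the form on the periodic solution is then $-SV\ne0$. So the two complex isotropic solutions orthogonal to it are Floquet solutions. For them, orthogonality and the last equation of \eqref{three} express $q_1,q_2$ through $q_3,\dot q_3$. Isotropy becomes a quadratic equation for $\dot q_3/q_3$, whose roots are
\[
\frac{\dot q_3}{q_3}=\frac{\dot E}{2E}\pm\frac{\sqrt{-ABV}\,|w|^2}{2E}.
\]
If $E$ does not vanish, the multipliers of \eqref{three} are therefore $1,e^{\pm\theta_2}$.

Zeros of $E$ can occur only if $AB<0<V$. They are simple, since $\dot E=(B-A)\omega_1\omega_2(z+\zeta)$. In this case the principal value gives the moduli of the multipliers. Each of the two real functions $q_3$ changes sign at every second zero of $E$. The number of zeros of $E$ is divisible by four, because the oval is symmetric about a coordinate axis that exchanges the two lines $E=0$. So the multipliers are again $1,e^{\pm\theta_2}$.

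The gradients of $q_1,q_2$ with respect to $\mathbf M$ are $\mathbf a,\mathbf b$. They are independent when $z\ne\lambda$, since $\mathbf a\times\mathbf b=\frac s2(z-\lambda)\mathbf M$ on the SPM. Hence the solutions of the variational equations are mapped onto a monodromy-invariant space of solutions of \eqref{three} of dimension at least two. So one of $e^{\pm\theta_2}$ is a multiplier of the SPM. The other is one too, because the monodromy is symplectic.

\emph{Step 3: there are no other multipliers.} Keep $x,y,C$ fixed and vary $\lambda$, setting $2a=|A|\sqrt{y^2-C}$ and $2b=|B|\sqrt{x^2-C}$. By \eqref{quartic} and \eqref{flow}, $\bs\omega(t)$ and $T$ do not change. The quantities $\cosh\theta_1$ and $\cosh\theta_2$ are polynomials in the traces of the monodromies of \eqref{Lame} and \eqref{three}, so they are entire functions of $\lambda$. For real $\lambda\to\pm\infty$, formulas \eqref{theta} and \eqref{r2} give
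\[
\theta_1^2\sim-\lambda ST^2/2,\qquad \theta_2^2\sim-\lambda^2T^2/4,
\]
with $\theta_2$ purely imaginary. So on the real axis $\cosh\theta_1$ is unbounded, while $\cosh\theta_2$ is bounded and not constant. The numbers $1,\cosh\theta_1,\cosh\theta_2$ are thus distinct outside a discrete set of $\lambda$. For such $\lambda$ near the given value, the two pairs found above and the trivial pair $1,1$ exhaust the multipliers. By continuity the same holds at the given value, even if $n=0$ there.

\emph{Step 4: the criterion.} There are two horizontal lines in the $t$-plane on which $\Pi$ is real and has disjoint ranges. On at least one of them $2\Pi+U$ keeps its sign, so the first integral in \eqref{theta}, taken along that line, is real and nonzero. Thus $e^{\pm\theta_1}$ lie on the unit circle if $\delta SU<0$, and are positive and different from 1 if $\delta SU>0$. Clearly $|e^{\theta_2}|=1$ if $ABV>0$. It remains to show that
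\[
J:=\mathrm{p.v.}\!\int_0^T\frac{dt}{\zeta-\chi}\ne0\qquad\text{if }\ \delta SU<0\ \text{ and }\ ABV<0 .
\]

First, $AB>0$ implies $V>0$. This is evident for $C<0$. For $C>0$ we have $xy<0$, so $A,B>0$ and $\zeta=x+B=y+A>\max(x,y)>\sqrt C$. In our case, therefore, $V>0$ and $AB=(\zeta-x)(\zeta-y)<0$. By \eqref{flow} and \eqref{polar},
\[
4\dot\varphi^2=\chi^2-C,\qquad \dot\chi^2=R(\chi):=(\chi^2-C)(\chi-x)(y-\chi).
\]

Let $C>0$. Then $R$ is positive on two intervals, and one of them contains $\zeta$. The variable $\chi$ sweeps one of the two intervals four times per period. Apply Cauchy's theorem to $d\chi/((\zeta-\chi)\sqrt R)$ in the plane cut along both intervals. There is no residue at infinity, and the half-residues at $\zeta$ on the two edges cancel. So the principal values over the two intervals agree up to sign. The one over the interval not containing $\zeta$ is nonzero, and hence $J\ne0$.

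Let $C<0$. If $S<0<\zeta$, then $U<0$ and $n>0$, so $\delta>0$ by \eqref{r2}. This contradicts $\delta SU<0$. Hence $S\zeta\ge0$. Since $\zeta$ lies between $x$ and $y$, we have $\mathrm{p.v.}\int_0^{2\pi}d\varphi/(\zeta-\chi)=0$. Use this together with the formula $(\chi^2-C)^{-1/2}=\frac2\pi\int_0^\infty(\chi^2+c^2)^{-1}d\xi$, where $c=\sqrt{\xi^2-C}$. We get
\begin{equation}\label{J}
J=\frac4\pi\int_0^\infty\frac{d\xi}{\zeta^2+c^2}\int_0^{2\pi}\frac{\zeta+\chi}{\chi^2+c^2}\,d\varphi .
\end{equation}
With principal square roots,
\[
\int_0^{2\pi}\frac{\chi\,d\varphi}{\chi^2+c^2}=\operatorname{Re}\frac{2\pi}{\sqrt{x+ic}\,\sqrt{y+ic}} .
\]
This has the sign of $\pi-\arg(x+ic)-\arg(y+ic)$, which is the sign of $S$. As $S\zeta\ge0$, the integral $J$ is nonzero.
\end{proof}

\begin{remark}
In our parameters the two quantities that determine the singularity type in \cite[Theorem~4]{KRSS} are $r^2SU/\delta$ and $-\lambda^2ABV$. So a nondegenerate SPM satisfying \eqref{crit} is of type centre--centre, and is therefore orbitally stable. The type alone does not imply that a saddle direction has multipliers different from 1, and this can in fact fail. Fix $C<0$, $x>0$ and a small $S<0$, and let $\zeta=S+\lambda$ run from $0$ to $x/2$. Then $ABV<0$ throughout, and $a>b$ by \eqref{r2}. By \eqref{J}, $J$ changes sign, so $\theta_2=0$ for some $\lambda$. Step~4 shows that in all such cases the other pair causes the instability.
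\end{remark}

\section{The number of stable motions}\label{s:stable}

Let $N_s(h)$ be the number of spectrally stable SPM on the level $H=h$. Write $[\,\cdot\,]$ for $1$ if the enclosed inequality holds and for $0$ otherwise. Let $m=1$ for $\lambda<\lambda_6$ and $m=2$ for $\lambda\ge\lambda_6$. Let $h_*$ equal $\hv2$, $\hu3$, $\hv4$, $h_-$ on the intervals $(0,\lambda_1)$, $[\lambda_1,\lambda_3)$, $[\lambda_3,\lambda_5)$, $[\lambda_5,\infty)$ respectively.

\begin{theorem}\label{t:stable}
If $h$ differs from $h_\pm$ and from the energies in the table of Theorem~\ref{t:count}, then
\[
N_s(h)=2[h>e_1]+[h>e_2]+m[h>\hu1]-m[h>h_+]+2[h>\hv1]+2[h>h_*].
\]
In particular, $N_s(h)=7$ for large $h$, and $N_s(h)\le8$ on all these levels. For every $a>b>0$ the value $8$ is attained if $\lambda$ is small enough.
\end{theorem}

\begin{proof}
As before, it suffices to take $\lambda$ generic and add the local contributions of the zeros of $C,S,U,V$. Now only the arcs satisfying \eqref{crit} are counted.

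\emph{Zeros of $C$.} Here $SU=\lambda S^2>0$ and $V=\zeta^2>0$, so we need $\delta<0$ and $AB>0$. By \eqref{equil}, $\delta<0$ means $a'=a$, and then each point contributes $+1$ to $N$. We have
\[
AB\cdot xy=4ab',\qquad AB+xy=2(a+b')+\lambda^2,\qquad AB-xy=\lambda\zeta .
\]
So $AB>0$ at both points with $b'=b$, and at exactly one of the points with $b'=-b$. This gives $+2$ at $e_1$ and $+1$ at $e_2$.

\emph{Zeros of $S$.} Here $\delta>0$. If $ABV>0$, the side with $SU<0$ is stable, and by \eqref{dhdS} the difference $h-h_\pm$ has the sign of $-V$ on that side. Now use \eqref{Ppm}. At $P_+$ both $AB$ and $V$ are positive, and $\nu=m$ nearby. This gives $-m$. At $P_-$ we have $AB<0$, and $V<0$ exactly when $\lambda>\lambda_5$. In that case $\nu=2$ nearby, which gives $+2$.

\emph{Zeros of $U$.} Exactly one of the two sides has $\delta SU<0$. So the contribution is half of that to $N$ if $ABV=nF'(n)>0$, and is zero otherwise. The inequality always holds at $n_1$, never at $n_2$, and at $n_3$ exactly when $\lambda>\lambda_1$. This gives $+m$ at $\hu1$, and $+2$ at $\hu3$ for $\lambda_1<\lambda<\lambda_3$.

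\emph{Zeros of $V$.} In the same way, the contribution is half of that to $N$ if $\delta Sn\tau<0$, and is zero otherwise.
\begin{itemize}
\item At $\hv1$ we have $A<0<B$, so $\delta<0$, and $S\ne0$ by \eqref{Ppm}. Since $S=\zeta>0$ at $\lambda=0$, we have $S>0$ for all $\lambda$. Hence $n,\tau>0$, which gives $+2$.
\item At $\hv2$ we have $\delta>0$ and $S,\tau<0$. So we need $n<0$, which gives $+2$ for $\lambda<\lambda_1$.
\item At $\hv3$ we have $\delta,n>0$ and $S,\tau<0$, so there is no contribution.
\item At $\hv4$ we have $\delta,n,\tau>0$, so we need $S<0$. This holds near $\lambda_3$, where $S$ is close to $-\lambda_3/2$. It fails for large $\zeta$, because $S=-B-4a^2/A^3$ with $A\sim2\zeta$ and $-B\sim(2b^2/\zeta)^{1/3}$. By \eqref{Ppm}, $S=V=0$ only for $\lambda=\lambda_5$. This gives $+2$ for $\lambda_3<\lambda<\lambda_5$.
\end{itemize}

The formula follows, and it gives $N_s\le8$ for $\lambda<\lambda_6$. For $\lambda\ge\lambda_6$ we have $2h_+<\lambda^2+a-b$. Also $d\hv1/d\lambda=S+\lambda>\lambda$ and $\hv1(0)>a+b$. Hence $\hv1>h_+$, and $N_s\le7$. Finally, as $\lambda\to0$ we have $h_+\to\infty$, while $\hu1$, $\hv1$, $\hv2$ stay bounded above. So $N_s=8$ just below $h_+$.
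\end{proof}

\section{Conclusion}

The special periodic motions of the Kowalevski gyrostat in a double field are parametrized by the curve \eqref{Gamma}, and their existence is decided by the signs of $C$ and $xy$. Their number on an energy level jumps only at $h=\pm a\pm b$ and on the surfaces \eqref{hU} and \eqref{hV}. Theorem~\ref{t:count} gives the parts of these surfaces that carry real motions, and the jump across each part. Formulas \eqref{theta} give the multipliers, and Theorem~\ref{t:stable} gives the number of stable motions. We have not treated the stability of the pendulum motions, or those changes of the iso-energetic diagrams that involve only critical points of rank~2.

\end{document}
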